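\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A cost functional for a coefficient inverse problem\\ which is strongly convex on the entire space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The speed in the wave equation is to be found from a single boundary measurement. Using a Carleman Weight Function, Beilina and Klibanov constructed a regularized cost functional for this problem which is strongly convex on a bounded subset of $H^6$. We construct a functional for which the strong convexity inequality holds on an entire Hilbert space, with no constraints and no regularization term. For exact data its only critical point is the exact solution. The gradient method may start from any point of the space, and its limiting error is linear in the noise level. The class of coefficients is wider than before, and the condition on the observation time is sharp.
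\end{abstract}

\textbf{Key Words}: Coefficient inverse problem, wave speed, Carleman estimate, convexification, unconstrained minimization.

\textbf{AMS subject classifications.} 35R30, 35L05, 65M32.

\section{Introduction}

This paper is about the Coefficient Inverse Problem (CIP) of finding $c(x)$ in the equation $c(x)u_{tt}=\Delta u$ from the lateral Cauchy data of one solution with known initial data. Beilina and Klibanov \cite{BK} approached it through a least squares functional containing a Carleman Weight Function (CWF) with a large parameter $\lambda$. Their main result \cite[Theorem 2]{BK} is the strong convexity of this functional under three restrictions. The trial function lies in a ball of $H^6$, and $\lambda$ depends on the radius. The trial coefficient satisfies two-sided bounds and the condition $(x-x_0)\cdot\nabla c\ge0$. The regularization parameter $\alpha$ exceeds a positive threshold depending on $\lambda$. To prove convergence of the gradient method they assume that the minimizer and all iterates are interior points of the constraint set. For the noise level $\delta$ they obtain an error of H\"older type, with an exponent at most $1/2$.

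Our main result, Theorem 2 (subsection 2.3), removes all three restrictions. We give an explicit integral functional of the pair $(1/c,u_t)$ which is strongly convex on the entire Hilbert space of pairs of class $H^1\times H^2$, for one fixed $\lambda$, for arbitrary data and for every $\alpha\ge0$. When $\alpha=0$, strong convexity is measured in the norm of $L_2\times H^1$. A priori information is needed only about the exact solution. A change of the functional is unavoidable: for fixed $\lambda$ and $\alpha$, the functional of \cite{BK} is not convex on large balls (Proposition 2).

The proof has two new elements. The first concerns the product of the increment of the coefficient and a second derivative of the increment of the wave field. This is the main obstacle in \cite{BK}, where it is integrated by parts at the cost of bounds on third derivatives. We multiply the squared residual by a quadratic factor, after which this product is absorbed pointwise (Lemma 1). The second is a Carleman estimate for coefficients which need not satisfy any geometric condition (Theorem 1). It has a defect term supported where pseudoconvexity fails. We compensate this term by the convexity of a penalty which vanishes at the exact solution (Lemma 2).

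As a consequence, the gradient method needs neither projections nor assumptions about its iterates. With $\alpha=0$ its error after $n$ steps is $O(\delta+n^{-1/2})$, for every $n$ and every starting point. The same holds on any finite dimensional subspace, up to the error of the best approximation.

Carleman estimates were brought into CIPs by Bukhgeim and Klibanov \cite{BukhK}, and convexification originates in \cite{KI,K97}; see the book \cite{KL}. After \cite{BK}, Bakushinskii, Klibanov and Koshev \cite{BKK} removed the assumptions on the minimizer and the iterates by projecting onto the ball. Le and Nguyen \cite{LN} proved convergence without projection when the minimizer and the starting point lie well inside the ball. For elliptic equations with a known principal part they also allowed every $\alpha>0$ and obtained a Lipschitz rate. The recent papers \cite{KLNR,KLN} treat wave equations with a point source, which we do not consider. In all these works convexity is proved on a bounded set and $\lambda$ depends on its size. We do not know of an earlier functional for the present CIP which is convex on the entire space.

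A second line of work is due to Baudouin, de Buhan and Ervedoza \cite{BBE} for the potential and, with Osses \cite{BBEO}, for the speed. Instead of one convex functional they minimize a sequence of quadratic ones, and they obtain geometric convergence within an admissible set. Theorem 5 adapts their scheme to our integrand.

Lipschitz stability of the CIP itself is known, see \cite{KY,SU}. So are Carleman estimates under geometric conditions of the kind used here \cite{TY,IIY}. In the proof of Theorem 1 we use the classical conjugation and exponentiation of the weight \cite{H}, the estimate of the initial velocity from \cite{IY,BBE}, and the combination with an energy estimate which goes back to \cite{KM}.

Section 2 contains the statements. Their proofs occupy sections 3--5, and section 6 describes a finite element version.

\section{The Coefficient Inverse Problem and Main Results}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with the outward normal $\nu$, and let $\Gamma\subset\partial\Omega$ be measurable. Put $Q_T=\Omega\times(0,T)$, $S_T=\partial\Omega\times(0,T)$, $D=(\partial_t,\nabla)$ and $r_+=\max(r,0)$. All functions are real valued. We omit the measure in integrals. The initial condition $f$ is known and satisfies
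\begin{equation}\label{f}
\Delta f\in L_\infty(\Omega),\qquad |\Delta f|\ge\xi=const.>0 .
\end{equation}

\subsection{Coefficient Inverse Problem}

Let
\[
c(x)u_{tt}=\Delta u\ \text{ in }Q_T,\qquad u(x,0)=f(x),\quad u_t(x,0)=0 .
\]

\textbf{Coefficient Inverse Problem (CIP).} Find $c$ in $\Omega$, given $u$ on $S_T$ and $\partial_\nu u$ on $\Gamma\times(0,T)$.

\medskip
In \cite{BK} the equation holds in $\R^3$, and $\partial_\nu u$ is computed from the exterior problem. This is the case $\Gamma=\partial\Omega$. Our unknowns are $a=1/c$ and $w=u_t$. They satisfy
\begin{equation}\label{eq}
w_{tt}=a\Delta w\ \text{ in }Q_T,\qquad w(x,0)=0,\quad w_t(x,0)=a\Delta f .
\end{equation}
The data determine the vector function
\[
\cT w=(w,\ w_t,\ \nabla_{\rm tan}w,\ 1_\Gamma\partial_\nu w)\big|_{S_T},
\]
where $\nabla_{\rm tan}$ is the tangential gradient. We work in the Hilbert space
\[
\cH=H^1(\Omega)\times H_0^2(Q_T),\qquad H_0^2(Q_T):=\{w\in H^2(Q_T):w(x,0)=0\},
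\]
whose elements and norm are denoted by $z=(a,w)$ and $\|z\|$. The operator $\cT$ is bounded from $H^2(Q_T)$ to $L_2(S_T)$. Since $Q_T\subset\R^4$, the embedding theorem gives
\begin{equation}\label{sob}
\|(w,Dw)\|_{L_4(Q_T)}\le C(Q_T)\|w\|_{H^2(Q_T)} .
\end{equation}

We now describe the class containing the exact coefficient. Let $\rho\in C^3(\R^3)$ and $\eta>0$ satisfy
\begin{equation}\label{rho}
\nabla\rho\ne0\ \text{ and }\ 0<\rho<\eta T^2/2\ \text{ in }\overline\Omega,\qquad
\partial_\nu\rho\le const.<0\ \text{ a.e. on }\partial\Omega\setminus\Gamma .
\end{equation}
The variable $y=(s,p)\in\R\times\R^3$ stands for $(a,\nabla a)$. For $s>0$ and $\zeta=(\zeta_0,\zeta')\in\R\times\R^3$ put
\[
H_\rho(\zeta')=s\nabla^2\rho\,\zeta'\cdot\zeta'+(p\cdot\zeta')(\nabla\rho\cdot\zeta')-\tfrac12(p\cdot\nabla\rho)|\zeta'|^2,
\qquad \ell(\zeta)=s\nabla\rho\cdot\zeta'+\eta t\zeta_0 .
\]
Fix $0<a_-\le a_+$. Consider nonempty convex sets $K(x)\subset[a_-,a_+]\times\R^3$, $x\in\overline\Omega$, such that $\{(x,y):y\in K(x)\}$ is compact. We call the family $K$ \emph{pseudoconvex} if there is a number $\gamma$ such that, for all $(x,t)\in\overline Q_T$ and $(s,p)\in K(x)$,
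\begin{equation}\label{pc}
\cQ(\zeta):=H_\rho(\zeta')-\gamma|\zeta'|^2+(\gamma-\eta)\zeta_0^2/s>0\quad\text{whenever }\ell(\zeta)=0,\ \zeta\neq0 .
\end{equation}
A Lipschitz function $a$ is \emph{admissible} if $(a(x),\nabla a(x))\in K(x)$ a.e. in $\Omega$.

\medskip
\textbf{Proposition 1.} \emph{Let $M\ge0$, $\beta>0$. In each of the following cases define $K(x)$ by $a_-\le s\le a_+$, $|p|\le M$ and the stated inequality, and suppose that these sets are nonempty. Then one can add a constant to $\rho$ and choose $\eta$ so that $0<\rho<\eta T^2/2$ in $\overline\Omega$ and $K$ is pseudoconvex.}

(a) \emph{The inequality is $H_\rho(\zeta')\ge\beta|\zeta'|^2$ for all $\zeta'$, and $\beta T^2>2(\max_{\overline\Omega}\rho-\min_{\overline\Omega}\rho)$.}

(b) \emph{The inequality is $s-\frac12p\cdot(x-x_0)\ge\beta$, where $x_0\notin\overline\Omega$, $\rho=\frac12|x-x_0|^2$, and}
\begin{equation}\label{time}
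\frac N{T^2}+\frac{MN}{T\sqrt{a_-}}<\beta,\qquad N=\max_{\overline\Omega}|x-x_0|^2-\min_{\overline\Omega}|x-x_0|^2 .
\end{equation}

\textbf{Proof.} Both inequalities are linear in $(s,p)$ and continuous in $x$. This gives convexity and compactness. Take $\eta$ slightly larger than $2(\max\rho-\min\rho)/T^2$ and $\gamma=(\beta+\eta)/2$. In case (a) the form $\cQ$ is positive definite. In case (b), $\ell(\zeta)=0$ means $(x-x_0)\cdot\zeta'=-\eta t\zeta_0/s$. Hence
\[
\cQ(\zeta)\ge\frac{\beta-\eta}2\Big(|\zeta'|^2+\frac{\zeta_0^2}s\Big)-M\eta T\frac{|\zeta'||\zeta_0|}s
\ge\frac12\Big(\beta-\eta-\frac{M\eta T}{\sqrt{a_-}}\Big)\Big(|\zeta'|^2+\frac{\zeta_0^2}s\Big)>0.\quad\square
\]

Case (a) says that the Hessian of $\rho$ in the travel time metric $c\,dx^2$ is at least $\beta$ times this metric. Case (b) is the Herglotz type condition $2c+(x-x_0)\cdot\nabla c\ge2\beta c^2$. The coefficients of \cite{BK}, for which $(x-x_0)\cdot\nabla c\ge0$, satisfy it with $\beta=a_-$.

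In all theorems we assume (\ref{f}), (\ref{rho}) and fix a pseudoconvex family $K$. We call $\Omega,\Gamma,T,\rho,\eta,\gamma,a_\pm,K$ the \emph{geometric data}.

\subsection{The Carleman estimate with a defect term}

For parameters $\mu>0$ and $\lambda\ge1$ define the CWF $W$ by
\[
\psi=\rho(x)-\frac{\eta t^2}2,\qquad \varphi=\frac{e^{\mu\psi}-1}\mu,\qquad W=1+e^{2\lambda\varphi},\qquad W_0(x)=W(x,0).
\]
Then $\varphi(x,T)<0<\varphi(x,0)$ in $\overline\Omega$, and $1\le W\le W_0$. Denote $d(x,y)=\dist(y,K(x))$. This function is lower semicontinuous, and it is convex and 1-Lipschitz in $y$. Also, denote
\[
|h|_\lambda^2=\int_{Q_T}e^{2\lambda\varphi}\big(\lambda|Dh|^2+\lambda^3h^2\big)+\|h\|_{H^1(Q_T)}^2 .
\]

\textbf{Theorem 1.} \emph{There are positive numbers $\mu,\varepsilon_0,C_1$ and $\lambda_1\ge1$, depending only on the geometric data, with the following property. Let $a\in H^1(\Omega)$ be any function with $a_-/2\le a\le2a_+$, and let $d_a(x)=\big(d(x,a(x),\nabla a(x))-\varepsilon_0\big)_+$. Then for all $\lambda\ge\lambda_1$ and $h\in H_0^2(Q_T)$}
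\begin{multline}\label{carl}
\lambda^{1/2}\int_\Omega W_0h_t^2(x,0)+|h|_\lambda^2\\
\le C_1\Big[\int_{Q_T}W(h_{tt}-a\Delta h)^2+\lambda^3\int_{S_T}W|\cT h|^2+\lambda^3\int_{Q_T}Wd_a\big(h^2+|Dh|^2\big)\Big].
\end{multline}

The last integral is the defect term. It vanishes for admissible $a$. From now on $\mu$ is the number of Theorem 1.

\subsection{Strong convexity on the entire space}

Let $R>0$ be arbitrary. It will bound the exact solution, and it puts no restriction on trial functions. Fix a smooth function $\tau:\R\to[a_-/2,2a_+]$ such that $\tau(s)=s$ near $[a_-,a_+]$ and $\tau'$ has compact support. Fix a smooth function $\chi:\R\to[0,1]$ with $\chi(r)=1$ for $r\le2R$ and $\chi(r)=0$ for $r\ge3R$. For $(s,X,Z)\in\R^3$ and $r=(X^2+Z^2)^{1/2}$ put
\begin{equation}\label{Phi}
\Phi(s,X,Z)=\chi(r)\big(X-\tau(s)Z\big)^2\Big(1+\frac{Z^2}{64R^2}\Big)+\Lambda\,(r-R)_+^2 .
\end{equation}
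The first summand has a bounded Hessian on $\R^3$. We take $\Lambda$ equal to one plus the supremum of its operator norm. For $y\in\R^4$, $U\in\R^5$ put
\begin{equation}\label{Theta}
\Theta(x,y,U)=\sqrt{\lambda^2d^2(x,y)+m^2}+m-4R^2,\qquad m=R^2+|U|^2 .
\end{equation}
Let the vector function $g\in L_2(S_T)$ be the measured value of $\cT w$, and let $\alpha\ge0$. Our cost functional $J=J_{\lambda,\alpha}:\cH\to[0,\infty)$ is
\begin{equation}\label{J}
\begin{split}
J(a,w)={}&\int_{Q_T}W\,\Phi(a,w_{tt},\Delta w)+\lambda^3\int_{S_T}W|\cT w-g|^2\\
&+\lambda^{1/2}\int_\Omega W_0\big(w_t(x,0)-a\Delta f\big)^2\\
&+\lambda^3\int_{Q_T}W\,\Theta_+^2\big(x,(a,\nabla a),(w,Dw)\big)+\alpha\|(a,w)\|^2 .
\end{split}
\end{equation}
It is finite by (\ref{sob}).

\medskip
\textbf{Theorem 2.} \emph{The functional $J$ is Fr\'echet differentiable on $\cH$. There are numbers $\lambda_0\ge\lambda_1$ and $C>0$, depending only on the geometric data and on $R,\xi,\tau,\chi$, such that for all $\lambda\ge\lambda_0$, all $\alpha\ge0$, all $g\in L_2(S_T)$ and all $z_1=(a_1,w_1)$, $z_2=(a_2,w_2)$ in $\cH$}
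\begin{multline}\label{conv}
J(z_2)-J(z_1)-J'(z_1)(z_2-z_1)\\
\ge\frac1C\Big(\lambda^{1/2}\int_\Omega W_0(a_2-a_1)^2+|w_2-w_1|_\lambda^2\Big)+\alpha\|z_2-z_1\|^2 .
\end{multline}
\emph{In particular, even for $\alpha=0$ the left hand side is at least}
\[
C^{-1}\big(\|a_2-a_1\|_{L_2(\Omega)}^2+\|w_2-w_1\|_{H^1(Q_T)}^2\big).
\]

The letter $C$ is used below for various positive constants with this dependence. Constants $C_\lambda$ may also depend on $\lambda$ and $\|\Delta f\|_{L_\infty(\Omega)}$.

By an \emph{exact solution} we mean a pair $z^*=(a^*,w^*)\in\cH$ which satisfies (\ref{eq}), with $a^*$ admissible and
\begin{equation}\label{apriori}
|(w^*,Dw^*)|\le R,\qquad |(w^*_{tt},\Delta w^*)|\le R\quad\text{a.e. in }Q_T .
\end{equation}
In \cite{BK} one has $u\in H^8$, so (\ref{apriori}) holds with some $R$. The data have the \emph{noise level} $\delta\ge0$ if $\|g-\cT w^*\|_{L_2(S_T)}\le\delta$. We do not assume that $g$ is in the range of $\cT$.

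\medskip
\textbf{Corollary 1.} \emph{Let $\lambda\ge\lambda_0$, let $z^*$ be an exact solution and let the noise level be $\delta$. Then}
\begin{equation}\label{Jstar}
J(z^*)\le C_\lambda\delta^2+\alpha\|z^*\|^2,
\end{equation}
\begin{equation}\label{post}
\|a-a^*\|_{L_2(\Omega)}^2+\|w-w^*\|_{H^1(Q_T)}^2\le C\big(J(z)+J(z^*)\big),\quad\forall z=(a,w)\in\cH .
\end{equation}
\emph{If $\alpha=\delta=0$, then $z^*$ is the only minimizer and the only critical point of $J$ in $\cH$.}

\subsection{Discussion of Theorem 2}

We first show that the functional had to be changed and that the time cannot be shortened. The functional of \cite{BK} is
\[
\widetilde J(v)=\int_{Q_T}\big[A(v)(v+F)_{tt}-\Delta(v+F)\big]^2e^{2\lambda(|x-x_0|^2-\eta t^2)}+\alpha\|v\|_{H^6(Q_T)}^2,
\]
where $A(v)=\Delta f/(v+F)(x,0)$ and $F\in H^6(Q_T)$ extends the Cauchy data of $u_{tt}$. It is defined on a set $G_R$ in the space of functions $v\in H^6(Q_T)$ with $v_t(x,0)=0$ and zero Cauchy data on $S_T$. This set is given by $\|v\|_{H^6(Q_T)}\le R$, $1\le A(v)\le1+b$ and $(x-x_0)\cdot\nabla A(v)\ge0$.

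\medskip
\textbf{Proposition 2.} (a) \emph{Suppose that some $G_{R_0}$ has an interior point. For any fixed $\lambda,\alpha$ the functional $\widetilde J$ is not convex on $G_R$ if $R$ is large enough.}

(b) \emph{Let $0<r_0<r_1$, $\Omega=\{|x|<r_1,\ x_1>r_0\}$, $\Gamma=\partial\Omega$, $K(x)=\{(1,0)\}$, $\Delta f\in C^1(\overline\Omega)$ and $\alpha=0$. Theorem 2 applies if $T^2>r_1^2-r_0^2$. If $T^2<r_1^2-r_0^2$, then there is no bounded weight $W$ for which the left hand side of (\ref{conv}) is bounded below by a positive multiple of $\|a_2-a_1\|^2_{L_2(\Omega)}$.}

\medskip
\textbf{Proof.} (a) Let $v$ be an interior point, $A=A(v)$, $0\ne h\in C_0^\infty(\Omega)$ and $\theta=h/(v+F)(x,0)$. Let $v_k=\phi\sin k(t+jx_1)$, where $2j^2>3(1+b)$, $\phi\in C_0^\infty(Q_T)$ and $\phi h\not\equiv0$. Since $A(v+v_k+\epsilon h)=A/(1+\epsilon\theta)$, we have
\[
\frac12\frac{d^2}{d\epsilon^2}\widetilde J(v+v_k+\epsilon h)\Big|_{\epsilon=0}
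=k^4\int_{Q_T}A\theta^2(3A-2j^2)v_k^2\,e^{2\lambda(|x-x_0|^2-\eta t^2)}+O(k^3).
\]
Fix $k$ so large that this is negative. Then $v+v_k+\epsilon h\in G_R$ for small $|\epsilon|$ and large $R$.

(b) The first assertion follows from Proposition 1(b) with $x_0=0$, $M=0$, $\beta=a_\pm=1$. Let $T^2<r_1^2-r_0^2$ and $e_2=(0,1,0)$. There is $0\ne\phi\in C_0^\infty(\Omega)$ whose translates by $te_2$, $|t|\le T$, are supported in $\Omega$. As in the usual ray construction, put
\[
h=k^{-1}\big[\phi(x-te_2)\sin k(x_2-t)-\phi(x+te_2)\sin k(x_2+t)\big].
\]
Then $h(x,0)=0$, $\cT h=0$, $h_{tt}-\Delta h=O(1/k)$ and $h_t(x,0)=-2\phi\cos kx_2+O(1/k)$. Take $z_1=(1,0)$ and $z_2=z_1+\epsilon\,(h_t(\cdot,0)/\Delta f,\,h)$. For small $\epsilon$ we have $\Theta<0$ at both points. Divide by $\epsilon^2$ and let $\epsilon\to0$. The left hand side of (\ref{conv}) tends to $\int_{Q_T}W(h_{tt}-\Delta h)^2=O(k^{-2})$. On the other hand, $\|h_t(\cdot,0)/\Delta f\|_{L_2(\Omega)}$ stays away from zero as $k\to\infty$. $\square$

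\medskip
Several limitations remain. Condition (\ref{f}) is inherited from \cite{BukhK,BK}. The family $K$ and the number $R$ must be known. For $\alpha=0$ the norm in (\ref{conv}) is weaker than that of $\cH$; the full norm appears for every $\alpha>0$, with no threshold. Our constants $C_\lambda$ grow exponentially with $\lambda$. However, $\lambda$ is chosen once, whereas in \cite[Theorem 4]{BK} it tends to infinity as $\delta\to0$. We have not tested the functional numerically.

\subsection{Global convergence of the gradient method}

Let $V$ be any closed subspace of $\cH$. The main cases are $V=\cH$ and $\dim V<\infty$. Let $\nabla_VJ(z)\in V$ be the gradient of the restriction of $J$ to $V$. For an arbitrary $z_0\in V$ put
\begin{equation}\label{grad}
z_{n+1}=z_n-\sigma\nabla_VJ(z_n),\qquad z_n=(a_n,w_n),\quad n=0,1,\dots
\end{equation}

\textbf{Theorem 3.} \emph{Let $\lambda\ge\lambda_0$ and $\alpha\in[0,1]$. There is a constant $C_\lambda$, independent of $V$, such that for $0<\sigma\le[C_\lambda(1+J(z_0))]^{-1}$}
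\begin{equation}\label{rate}
J(z_n)\le J(z)+\frac{\|z_0-z\|^2}{2\sigma n},\qquad\forall z\in V,\ n\ge1 .
\end{equation}
\emph{If $\alpha>0$ or $\dim V<\infty$, then $J$ has a unique minimizer $z_{\min}$ on $V$, and $\|z_n-z_{\min}\|\le q^n\|z_0-z_{\min}\|$ with some $q<1$. For $\alpha>0$ one can take $q^2=1-2\alpha\sigma$.}

\medskip
\textbf{Theorem 4.} \emph{In the setting of Theorem 3, let $z^*$ be an exact solution, let the noise level be $\delta$, and assume that $\epsilon:=\delta+\sqrt\alpha\,\|z^*\|+\dist(z^*,V)\le1$. Put $c^*=1/a^*$ and $c_n=1/\tau(a_n)$. Then for all $n\ge1$}
\begin{equation}\label{err}
\|c_n-c^*\|_{L_2(\Omega)}+\|w_n-w^*\|_{H^1(Q_T)}\le C_\lambda\epsilon+C\,\frac{\|z_0-z^*\|}{\sqrt{\sigma n}} .
\end{equation}

For $V=\cH$ and $\alpha=0$ we have $\epsilon=\delta$. No stopping rule is needed, since the bound decreases with $n$.

Updating $w$ and $a$ in turn, as in \cite{BBE,BBEO}, gives a geometric rate without regularization. Let $I(a,w)$ be the sum of the first two integrals in (\ref{J}). It is defined for all $a\in L_2(\Omega)$, and it is convex in $w$ by Lemma 1 below. Given a tolerance $\epsilon>0$ and any $a_0\in L_2(\Omega)$, choose successively $w_n\in H_0^2(Q_T)$ and $a_{n+1}$ such that
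\begin{equation}\label{alt}
I(a_n,w_n)\le\inf_{w\in H_0^2(Q_T)}I(a_n,w)+\epsilon^2,\qquad a_{n+1}=\frac{\partial_tw_n(\cdot,0)}{\Delta f}.
\end{equation}
These subproblems are not quadratic. In return, the iterates $a_n$ need not be smooth, positive or admissible.

\medskip
\textbf{Theorem 5.} \emph{There is a number $\lambda_2$, with the same dependence as $\lambda_0$, such that for $\lambda\ge\lambda_2$, for an exact solution $z^*$ and the noise level $\delta$, the sequence (\ref{alt}) satisfies}
\[
\|a_n-a^*\|_{L_2(\Omega)}\le C_\lambda\big(2^{-n}\|a_0-a^*\|_{L_2(\Omega)}+\delta+\epsilon\big).
\]

\section{Proof of Theorem 1}

All constants in this section depend only on the geometric data. It suffices to treat smooth $a$ and $h$. Indeed, $a$ is a limit, in $H^1(\Omega)$ and a.e., of smooth functions with values in $[a_-/2,2a_+]$. To approximate $h$, extend it oddly in $t$, approximate the extension in $H^2$ by smooth functions and take their odd parts. All terms of (\ref{carl}) pass to the limit; for the defect term we use (\ref{sob}) and the Lipschitz continuity of $d$ in $y$.

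Put $c=1/a$ and $Ph=h_{tt}-a\Delta h$. Let $\cN$ be the expression in the square brackets in (\ref{carl}).

\medskip
\textbf{Step 1. A pointwise identity.} In Steps 1 and 2 we allow any $\lambda\ge0$. Denote
\[
v=e^{\lambda\varphi}h,\qquad E=e^{\mu\psi},\qquad q=a|\nabla\varphi|^2-\varphi_t^2,\qquad k=a\Delta\varphi-\varphi_{tt}-2\gamma E,
\]
\[
\cX=a\nabla\varphi\cdot\nabla-\varphi_t\partial_t,\qquad \cS v=Pv-\lambda^2qv,\qquad \cM v=2\cX v+kv,
\]
and $\cL=cv_t^2-|\nabla v|^2+\lambda^2cqv^2$. Then
\begin{equation}\label{conj}
e^{\lambda\varphi}Ph=\cS v+\lambda\cM v+2\lambda\gamma Ev .
\end{equation}
The product rule gives
\begin{align*}
2c\,\cS v\,\cX v={}&\partial_t\big(2cv_t\cX v+\varphi_t\cL\big)-\dv\big(2\cX v\,\nabla v+a\cL\nabla\varphi\big)\\
&+(a\Delta\varphi-\varphi_{tt}+\nabla a\cdot\nabla\varphi)\cL+(\cX c)v_t^2+\lambda^2\cX(cq)v^2\\
&+2c\varphi_{tt}v_t^2-4v_t\nabla\varphi_t\cdot\nabla v+2a\nabla^2\varphi\,\nabla v\cdot\nabla v+2(\nabla a\cdot\nabla v)(\nabla\varphi\cdot\nabla v),\\
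c\,\cS v\,kv={}&\partial_t(ckvv_t)-\dv(kv\nabla v)-k\cL+v(\nabla k\cdot\nabla v-ck_tv_t).
\end{align*}
Add these equalities and use $\cX c=-c\nabla a\cdot\nabla\varphi$. We obtain
\begin{equation}\label{ident}
c\,\cS v\,\cM v=\partial_t\big(cv_t\cM v+\varphi_t\cL\big)-\dv\big(\cM v\,\nabla v+a\cL\nabla\varphi\big)+B+v(\nabla k\cdot\nabla v-ck_tv_t),
\end{equation}
\[
B=2H_\varphi(\nabla v)+2c\varphi_{tt}v_t^2-4v_t\nabla\varphi_t\cdot\nabla v+2\gamma E\cL+\lambda^2c(\cX q)v^2 .
\]
Here $H_\varphi$ is $H_\rho$ with $\varphi$ in place of $\rho$, and all forms are taken at $(s,p)=(a,\nabla a)$.

Let $q_0=\ell(D\psi)=a|\nabla\rho|^2-\eta^2t^2$. We have $D\varphi=ED\psi$, $D^2\varphi=E(D^2\psi+\mu D\psi\otimes D\psi)$ and $q=E^2q_0$. Also,
\[
\cX q=2E^3\big(aH_\rho(\nabla\rho)-\eta^3t^2+\mu q_0^2\big),\qquad
\cQ(D\psi)=H_\rho(\nabla\rho)-c\eta^3t^2-\gamma cq_0 .
\]
Hence
\begin{equation}\label{B}
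B=2E\big[\cQ(Dv)+\mu c\,\ell(Dv)^2\big]+2\lambda^2E^3\big[\cQ(D\psi)+2\gamma cq_0+\mu cq_0^2\big]v^2 .
\end{equation}

\textbf{Step 2. Positivity up to the defect.} By (\ref{pc}) and compactness there are $\mu_0,\kappa_0>0$ such that
\[
\cQ(\zeta)+\mu_0\ell(\zeta)^2/s\ge\kappa_0|\zeta|^2\quad\text{for all }\zeta,\ (x,t)\in\overline Q_T,\ (s,p)\in K(x).
\]
Let $\mu>\mu_0$. At a point where $(a,\nabla a)\in K(x)$, the first bracket in (\ref{B}) is at least $\kappa_0|Dv|^2$. The second one is at least
\[
\kappa_0|\nabla\rho|^2-\frac{\gamma^2}{(\mu-\mu_0)a_-}.
\]
Fix $\mu$ so large that this is positive on $\overline\Omega$.

The coefficients in both brackets are smooth in $s$, and $p$ enters them only through a linear term independent of $s$. So they are uniformly Lipschitz in $(s,p)\in[a_-/2,2a_+]\times\R^3$. At an arbitrary point we compare $(a,\nabla a)$ with the nearest point of $K(x)$. This gives
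\[
B\ge\big(2\kappa_1-C'd(x,a,\nabla a)\big)\big(|Dv|^2+\lambda^2v^2\big)
\]
with some $\kappa_1,C'>0$. Put $\varepsilon_0=\kappa_1/C'$. Since the sets $K(x)$ are uniformly bounded, $|\nabla a|\le C(1+d_a)$. Hence
\begin{equation}\label{Blow}
B\ge(\kappa_1-C'd_a)\big(|Dv|^2+\lambda^2v^2\big),\qquad |Dk|\le C(1+d_a).
\end{equation}

Now integrate (\ref{ident}) over $Q_T$. At $t=0$ the functions $v,\nabla v,\varphi_t$ vanish. Hence $\cM v=0$ there, and this face contributes nothing. The integrand on $S_T$ is
\[
-\cM v\,\partial_\nu v-a\cL\,\partial_\nu\varphi=-a\,\partial_\nu\varphi\,(\partial_\nu v)^2+O\big(|\partial_\nu v||\cT v|+|\cT v|^2+\lambda^2v^2\big).
\]
It is at least $\kappa_2(\partial_\nu v)^2-C(|\cT v|^2+\lambda^2v^2)$ with some $\kappa_2\in(0,\kappa_1]$. Outside $\Gamma$ this follows from (\ref{rho}), and on $\Gamma$ from $|\partial_\nu v|\le|\cT v|$. Thus, for all $\lambda\ge0$,
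\begin{equation}\label{basic}
\begin{split}
\kappa_2\int_{Q_T}&\big(|Dv|^2+\lambda^2v^2\big)+\kappa_2\int_{S_T}(\partial_\nu v)^2\le\int_{Q_T}c\,\cS v\,\cM v\\
&+C\int_{Q_T}\Big[d_a\big(|Dv|^2+\lambda^2v^2\big)+(1+d_a)|v||Dv|\Big]\\
&+C\int_{S_T}\big(|\cT v|^2+\lambda^2v^2\big)+C\int_\Omega\big(|Dv|^2+(1+\lambda^2)v^2\big)(x,T).
\end{split}
\end{equation}

\textbf{Step 3. The weighted estimate.} Denote
\[
\cE(t)=\int_\Omega\big(ch_t^2+|\nabla h|^2+h^2\big)(x,t),\qquad \overline\cE=\max_{[0,T]}\cE,\qquad \varphi_0=-\max_{\overline\Omega}\varphi(x,T)>0 .
\]
By (\ref{conj}),
\[
\int_{Q_T}c(\cS v)^2+2\lambda\int_{Q_T}c\,\cS v\,\cM v\le C\cN+C\lambda^2\int_{Q_T}v^2 .
\]
Multiply (\ref{basic}) by $2\lambda$ and use this inequality. We have $2\lambda|v||Dv|\le|Dv|^2+\lambda^2v^2$ and $|Dv|^2+\lambda^2v^2\le C\lambda^2e^{2\lambda\varphi}(h^2+|Dh|^2)$. Similarly, $|\cT v|^2+\lambda^2v^2\le C\lambda^2e^{2\lambda\varphi}|\cT h|^2$ on $S_T$. Hence, for large $\lambda$,
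\begin{equation}\label{w1}
\int_{Q_T}\big((\cS v)^2+\lambda|Dv|^2+\lambda^3v^2\big)+\lambda\int_{S_T}(\partial_\nu v)^2\le C\cN+C\lambda^3e^{-2\lambda\varphi_0}\overline\cE .
\end{equation}
To estimate the initial velocity, multiply the identity
\[
2c\,\cS v\,v_t=\partial_t\big(cv_t^2+|\nabla v|^2-\lambda^2cqv^2\big)-2\dv(v_t\nabla v)+\lambda^2cq_tv^2
\]
by $\lambda^{1/2}(1-t/T)$ and integrate over $Q_T$. By the Cauchy inequality,
\[
\lambda^{1/2}\int_\Omega v_t^2(x,0)\le C\int_{Q_T}\big((\cS v)^2+\lambda|Dv|^2+\lambda^3v^2\big)+C\int_{S_T}\big(\lambda(\partial_\nu v)^2+v_t^2\big).
\]
Here $\int_{S_T}v_t^2\le C\cN$. Also $W_0h_t^2(x,0)\le2v_t^2(x,0)$, because $\varphi(x,0)>0$. Returning to $h$ in (\ref{w1}), we obtain
\begin{equation}\label{w2}
\mathcal I:=\lambda^{1/2}\int_\Omega W_0h_t^2(x,0)+\int_{Q_T}e^{2\lambda\varphi}\big(\lambda|Dh|^2+\lambda^3h^2\big)\le C\cN+C\lambda^3e^{-2\lambda\varphi_0}\overline\cE .
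\end{equation}

\textbf{Step 4. Removal of the term at $t=T$.} Since $W\ge1$,
\[
\int_{Q_T}(Ph)^2+\int_{S_T}|\cT h|^2+\int_{Q_T}d_a\big(h^2+|Dh|^2\big)\le\cN .
\]
Apply (\ref{basic}) with its parameter equal to zero, so that $v=h$. This gives $\|\partial_\nu h\|_{L_2(S_T)}^2\le C(\cN+\overline\cE)$. Next,
\[
\cE'(t)=2\int_\Omega h_t(cPh+h)+2\int_{\partial\Omega}h_t\,\partial_\nu h,\qquad \cE(0)=\int_\Omega ch_t^2(x,0)\le C\mathcal I .
\]
By Gronwall's inequality,
\[
\overline\cE\le C\big(\mathcal I+\cN+\cN^{1/2}(\cN+\overline\cE)^{1/2}\big).
\]
Hence $\overline\cE\le C(\mathcal I+\cN)$. Substitute this in (\ref{w2}) and take $\lambda_1$ so large that the term $C\lambda^3e^{-2\lambda\varphi_0}\mathcal I$ is absorbed. Then $\mathcal I+\overline\cE\le C\cN$. Since $\|h\|_{H^1(Q_T)}^2\le C\overline\cE$, this proves (\ref{carl}). $\square$

\section{Proofs of Theorem 2 and Corollary 1}

For a differentiable function $G$ and two points $\mathbf x_1,\mathbf x_2$ we write
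\[
\Rem G=G(\mathbf x_2)-G(\mathbf x_1)-G'(\mathbf x_1)(\mathbf x_2-\mathbf x_1).
\]
A dot denotes the derivative in $\theta$ along the segment $\mathbf x_1+\theta(\mathbf x_2-\mathbf x_1)$, $\theta\in[0,1]$. In particular, $\dot{\mathbf x}=\mathbf x_2-\mathbf x_1$. If $G'$ is Lipschitz on this segment, then
\begin{equation}\label{taylor}
\Rem G=\int_0^1(1-\theta)\,\ddot G\,d\theta .
\end{equation}

\textbf{Lemma 1.} \emph{The gradient of $\Phi$ is Lipschitz on $\R^3$. For any two points $(s_j,X_j,Z_j)\in\R^3$, $j=1,2$,}
\begin{equation}\label{L1}
\Rem\Phi\ge C^{-1}\big(\dot X-\tau(s_1)\dot Z\big)^2-C\dot s^2 .
\end{equation}

\textbf{Proof.} The function $(r-R)_+^2$ is the squared distance to a disk. So it is convex and has a Lipschitz gradient. This gives the first assertion.

Consider a point of the segment where $r<2R$, so that $\chi=1$ nearby. Put $Y=X-\tau(s)Z$ and $\epsilon=1/(64R^2)$. Then $|Y|\le C$, $16\epsilon Z^2\le1$ and
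\[
\dot Y=\dot X-\tau\dot Z-\tau'Z\dot s,\qquad \ddot Y=-2\tau'\dot s\dot Z-\tau''Z\dot s^2 .
\]
The second derivative of $(1+\epsilon Z^2)Y^2$ equals
\[
2(1+\epsilon Z^2)\dot Y^2+2\epsilon Y^2\dot Z^2+8\epsilon ZY\dot Z\dot Y+2(1+\epsilon Z^2)Y\ddot Y .
\]
The second term, which comes from the quadratic factor, controls the last two:
\[
|8\epsilon ZY\dot Z\dot Y|\le\epsilon Y^2\dot Z^2+\dot Y^2,\qquad
|2(1+\epsilon Z^2)Y\ddot Y|\le C|Y\dot Z||\dot s|+C\dot s^2\le\epsilon Y^2\dot Z^2+C\dot s^2 .
\]
Hence, for almost all $\theta$ with $r<2R$,
\begin{equation}\label{in}
\ddot\Phi\ge\dot Y^2-C\dot s^2\ge\tfrac12\big(\dot X-\tau(s)\dot Z\big)^2-C\dot s^2 .
\end{equation}
For $r\ge2R$ the Hessian of $(r-R)^2$ in $(X,Z)$ has the eigenvalues $2$ and $2(r-R)/r\ge1$. By the choice of $\Lambda$,
\begin{equation}\label{out}
\ddot\Phi\ge\dot X^2+\dot Z^2-C\dot s^2\quad\text{for }r\ge2R .
\end{equation}
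Since $\tau$ is bounded, (\ref{in}) and (\ref{out}) give $\ddot\Phi\ge C^{-1}(\dot X-\tau(s)\dot Z)^2-C\dot s^2$ for almost all $\theta\in[0,1]$.

If $|(\dot X,\dot Z)|\le8R$, then $|(\tau(s)-\tau(s_1))\dot Z|\le C|\dot s|$, and (\ref{L1}) follows from (\ref{taylor}). If $|(\dot X,\dot Z)|>8R$, then the set of $\theta$ with $r<2R$ has length at most $1/2$. The integral of $1-\theta$ over its complement is therefore at least $1/8$. Hence $\Rem\Phi\ge(\dot X^2+\dot Z^2)/8-C\dot s^2$, which again implies (\ref{L1}). $\square$

\medskip
\textbf{Lemma 2.} \emph{Fix $x$. The function $\Theta_+^2$ of $(y,U)$ has a locally Lipschitz gradient. For any two points $(y_j,U_j)$, $j=1,2$, with $\Theta_1=\Theta(x,y_1,U_1)$,}
\begin{equation}\label{L2}
2(\Theta_1)_+|\dot U|^2\le\Rem\Theta_+^2\le C_\lambda\Big[|\dot y|^2+\big(1+(\Theta_1)_++|\dot y|+|\dot U|^2\big)|\dot U|^2\Big].
\end{equation}

\textbf{Proof.} Let $\omega=(\lambda^2d^2+m^2)^{1/2}$, so that $\Theta=\omega+m-4R^2$. The function $\omega$ is convex, being the Euclidean norm of a pair of nonnegative convex functions. The squared distance $d^2$ to a closed convex set has a 2-Lipschitz gradient, and $m\ge R^2>0$. This gives the stated smoothness. By the convexity of $r\mapsto r_+^2$,
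\[
\Rem\Theta_+^2\ge2(\Theta_1)_+\Rem\Theta\ge2(\Theta_1)_+\Rem m=2(\Theta_1)_+|\dot U|^2 .
\]
For the upper bound note that $\dot m^2\le4m|\dot U|^2$, $\ddot m=2|\dot U|^2$, $m\le\omega$ and $\Theta_+\le2\omega$. Differentiating $\omega^2$ twice, we get $\dot\omega^2+\omega\ddot\omega\le\lambda^2|\dot y|^2+6m|\dot U|^2$. Since $\ddot\omega\ge0$, the second derivative of $\Theta_+^2$ is at most
\[
2\dot\Theta^2+2\Theta_+\ddot\Theta\le4\dot\omega^2+4\dot m^2+4\omega\big(\ddot\omega+2|\dot U|^2\big)\le4\lambda^2|\dot y|^2+48\,\omega|\dot U|^2 .
\]
On the segment $\omega\le\lambda d+m\le3\big((\Theta_1)_++4R^2\big)+\lambda|\dot y|+2|\dot U|^2$. Now apply (\ref{taylor}). $\square$

\medskip
\textbf{Proof of Theorem 2.} Put $\hat a=a_2-a_1$ and $h=w_2-w_1$. We apply the lemmas at almost every $(x,t)$ with
\[
(s_j,X_j,Z_j)=(a_j,\partial_t^2w_j,\Delta w_j),\qquad y_j=(a_j,\nabla a_j),\qquad U_j=(w_j,Dw_j).
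\]
By (\ref{sob}), $U_j\in L_4(Q_T)$ and $\Theta_1\in L_2(Q_T)$. The gradient of $\Phi$ grows at most linearly. The linear term in the expansion of $\Theta_+^2$ is bounded by $2(\Theta_1)_+(\lambda|\dot y|+4|U_1||\dot U|)$. Hence differentiation under the integral signs in (\ref{J}) defines a bounded linear functional $J'(z_1)$ on $\cH$. We have $\|(\Theta_1)_+\|_{L_2(Q_T)}\le J(z_1)^{1/2}$. So the Lipschitz continuity of $\nabla\Phi$, the upper bound in (\ref{L2}) and H\"older's inequality give
\begin{equation}\label{upper}
|\Rem J|\le C_\lambda\big(1+\alpha+J(z_1)\big)\|z_2-z_1\|^2\quad\text{if }\|z_2-z_1\|\le1 .
\end{equation}
Thus $J'(z_1)$ is the Fr\'echet derivative.

Now let $z_1,z_2$ be arbitrary. The function $a=\tau(a_1)$ belongs to $H^1(\Omega)$ and takes values in $[a_-/2,2a_+]$. We claim that, for large $\lambda$,
\begin{equation}\label{defect}
d_a\le(\Theta_1)_+\quad\text{a.e. in }Q_T .
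\end{equation}
Let $(\bar s,\bar p)$ be the point of $K(x)$ nearest to $y_1$. Then $\tau(\bar s)=\bar s$ and $\tau'(\bar s)=1$. Hence
\[
a-\bar s=\tau(a_1)-\tau(\bar s),\qquad \nabla a-\bar p=\tau'(a_1)(\nabla a_1-\bar p)+\big(\tau'(a_1)-\tau'(\bar s)\big)\bar p .
\]
Since $\bar p,\tau',\tau''$ are bounded, $d(x,a,\nabla a)\le C_0\,d(x,y_1)$ with $C_0$ independent of $z_1$ and $\lambda$. By (\ref{Theta}), $\lambda d(x,y_1)\le\Theta_1+3R^2$. So (\ref{defect}) holds as soon as $\lambda\ge\max(C_0,\,3C_0R^2/\varepsilon_0)$.

Apart from those containing $\Phi$ and $\Theta$, the terms of $J$ are quadratic. Using (\ref{L1}), (\ref{L2}), (\ref{defect}) and $W\le W_0$, we obtain
\begin{align*}
\Rem J\ge{}&\frac1C\int_{Q_T}W(h_{tt}-a\Delta h)^2+\lambda^3\int_{S_T}W|\cT h|^2+2\lambda^3\int_{Q_T}Wd_a\big(h^2+|Dh|^2\big)\\
&+\lambda^{1/2}\int_\Omega W_0\big(h_t(x,0)-\hat a\Delta f\big)^2-C\int_\Omega W_0\hat a^2+\alpha\|z_2-z_1\|^2 .
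\end{align*}
Apply Theorem 1 to the first line. By (\ref{f}), $\xi^2\hat a^2\le2h_t^2(x,0)+2(h_t(x,0)-\hat a\Delta f)^2$. Hence
\[
\Rem J\ge\Big(\frac{\lambda^{1/2}}C-C\Big)\int_\Omega W_0\hat a^2+\frac1C|h|_\lambda^2+\alpha\|z_2-z_1\|^2 .
\]
None of the constants depends on $z_1,z_2,g,\alpha$ or $\lambda$. For a large $\lambda_0$ this gives (\ref{conv}). $\square$

\medskip
\textbf{Proof of Corollary 1.} At $z^*$ we have $\tau(a^*)=a^*$ and $d=0$. By (\ref{apriori}), $r\le R$ and $m\le2R^2$. Hence $\Theta\le0$, and (\ref{eq}) shows that the first and the third integrals in (\ref{J}) vanish. This proves (\ref{Jstar}). Write (\ref{conv}) with $z_1=(z+z^*)/2$, once for $z_2=z$ and once for $z_2=z^*$, and add. The linear terms cancel and $J(z_1)\ge0$, which gives (\ref{post}). If $\alpha=\delta=0$, then $J(z^*)=0$, and by (\ref{post}) $J$ has no other zero. Every critical point of a convex functional is a minimizer. $\square$

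\section{Proofs of Theorems 3--5}

\textbf{Proof of Theorem 3.} We adapt the standard argument for convex functionals, see, e.g. \cite{BT}, to the local bound (\ref{upper}). Put $L=C_\lambda(2+J(z_0))$, where $C_\lambda\ge1$ is the constant in (\ref{upper}), and let $\sigma\le1/(2L)$. Denote $G_n=\nabla_VJ(z_n)$ and suppose that $J(z_n)\le J(z_0)$. Then
\[
0\le J(z_n+\zeta)\le J(z_n)+\langle G_n,\zeta\rangle+L\|\zeta\|^2\quad\text{for }\zeta\in V,\ \|\zeta\|\le1 .
\]
Minimizing the scalar product over such $\zeta$, we get $\|G_n\|\le J(z_0)+L\le2L$. So we may take $\zeta=-\sigma G_n$, and then
\begin{equation}\label{desc}
J(z_{n+1})\le J(z_n)-\frac\sigma2\|G_n\|^2 .
\end{equation}
By induction, (\ref{desc}) holds for all $n$.

By Theorem 2, $\Rem J\ge\kappa\|z_2-z_1\|^2$ for any two points of $V$, with $\kappa=\alpha$. If $\dim V<\infty$, this holds with some $\kappa>0$ also for $\alpha=0$, since all norms on $V$ are equivalent. Thus $J(z_n)\le J(z)+\langle G_n,z_n-z\rangle-\kappa\|z_n-z\|^2$ for $z\in V$. Together with (\ref{grad}) and (\ref{desc}) this yields
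\begin{equation}\label{tele}
2\sigma\big(J(z_{n+1})-J(z)\big)\le(1-2\kappa\sigma)\|z_n-z\|^2-\|z_{n+1}-z\|^2 .
\end{equation}
Sum these inequalities. Since $J(z_n)$ does not increase, we obtain (\ref{rate}). If $\kappa>0$, then $J$ is continuous, strictly convex and coercive on $V$. So it has a unique minimizer. Taking $z=z_{\min}$ in (\ref{tele}) gives the last assertion with $q^2=1-2\kappa\sigma$. $\square$

\medskip
\textbf{Proof of Theorem 4.} Let $z^*+\zeta$ be the orthogonal projection of $z^*$ onto $V$. Then $\|\zeta\|\le\epsilon\le1$ and $\|z_0-(z^*+\zeta)\|\le\|z_0-z^*\|$. By (\ref{Jstar}), $J(z^*)\le C_\lambda\epsilon^2$. Apply (\ref{upper}) at the point $z^*$ with the increments $\zeta$ and $-\zeta$, and add:
\[
J(z^*+\zeta)\le J(z^*+\zeta)+J(z^*-\zeta)\le2J(z^*)+C_\lambda\|\zeta\|^2\le C_\lambda\epsilon^2 .
\]
Hence (\ref{rate}) gives $J(z_n)\le C_\lambda\epsilon^2+\|z_0-z^*\|^2/(2\sigma n)$. It remains to use (\ref{post}) and the inequality $|c_n-c^*|=|1/\tau(a_n)-1/\tau(a^*)|\le C|a_n-a^*|$. $\square$

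\medskip
\textbf{Proof of Theorem 5.} Denote $h=w_n-w^*$ and $A_n^2=\int_\Omega W_0(a_n-a^*)^2$. By (\ref{eq}) and (\ref{apriori}), $\Phi(a_n,w^*_{tt},\Delta w^*)\le C(a_n-a^*)^2$. Comparing $w_n$ with $w^*$ in (\ref{alt}), we get
\[
I(a_n,w_n)\le CA_n^2+C_\lambda\delta^2+\epsilon^2 .
\]
The nonnegative function $\Phi$ vanishes at $(a^*,w^*_{tt},\Delta w^*)$, and so does its gradient. Take this point as the first point in Lemma 1. Then
\[
(h_{tt}-a^*\Delta h)^2\le C\,\Phi(a_n,\partial_t^2w_n,\Delta w_n)+C(a_n-a^*)^2 .
\]
Also, $|\cT h|^2\le2|\cT w_n-g|^2+2|g-\cT w^*|^2$ and $h_t(x,0)=(a_{n+1}-a^*)\Delta f$. Apply Theorem 1 with the coefficient $a^*$, for which the defect term is zero. We obtain
\[
\xi^2\lambda^{1/2}A_{n+1}^2\le CA_n^2+C_\lambda(\delta^2+\epsilon^2).
\]
For large $\lambda$ this gives $A_{n+1}\le A_n/2+C_\lambda(\delta+\epsilon)$. Iterate this inequality and use $1\le W_0\le C_\lambda$. $\square$

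\section{A Finite Element Method for the Coefficient $c(x)$}

The space $\cH$ carries neither lateral boundary conditions nor inequality constraints. Hence the mesh need not fit $\partial\Omega$. Take a uniform grid of step $\mathsf h$ in $\R^3\times\R$, symmetric about $t=0$. Let $V_{\mathsf h}$ consist of the pairs $(a,w)$ of restrictions to $\Omega$ and $Q_T$ of tensor product cubic splines, with $w$ odd in $t$.

Suppose that $a^*\in H^2(\Omega)$ and $w^*\in H^3(Q_T)$. By (\ref{eq}), $w^*(x,0)=w^*_{tt}(x,0)=0$, so the odd extension of $w^*$ is of class $H^3$. Sobolev extension and the usual spline approximation then give $\dist(z^*,V_{\mathsf h})=O(\mathsf h)$.

\medskip
\textbf{Algorithm}
\begin{itemize}
\item[Step 0.] Fix $\lambda\ge\lambda_0$ and $\alpha=0$. Take any $z_0\in V_{\mathsf h}$, for example $z_0=0$, and $\sigma$ as in Theorem 3.
\item[Step 1.] Perform $n$ steps of (\ref{grad}) with $V=V_{\mathsf h}$.
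\item[Step 2.] Set $c_n=1/\tau(a_n)$.
\end{itemize}

For $z_0=0$ and small $\delta,\mathsf h$, Theorem 4 gives
\[
\|c_n-c^*\|_{L_2(\Omega)}=O\big(\delta+\mathsf h+n^{-1/2}\big).
\]
Neither $\lambda$ nor $\sigma$ has to be changed as $\delta$ and $\mathsf h$ tend to zero.

\end{document}
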